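\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\st}{{\sf S}}
\newcommand{\rank}{{\sf rank}}
\newcommand{\zone}{{\sf zone}}

\title{A short proof of the quasi-optimal upper bound\\ for induced paths in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2025, Cou\"etoux, Defrain, and Raymond showed that a 2-degenerate graph can have a path of order $n$ while all its induced paths have order $O(\log\log n\cdot\log\log\log n)$, which is optimal up to the last factor. We give a short and self-contained proof of their theorem. It replaces their index-trees, and the case analysis that comes with them, by a single zigzag sequence of integers.

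\medskip\noindent\textbf{Keywords:} long induced paths, traceable graphs, sparse graphs, degeneracy.
\end{abstract}

\section{Introduction}

Ramsey-type theorems describe the induced subgraphs that a large graph cannot avoid. For graphs that contain a long path, the basic result of this kind is due to Galvin, Rival, and Sands.

\begin{theorem}[\cite{GRS82}]\label{thm:grs}
For each $t\geq 2$ there is a function $h_t$ tending to infinity such that a graph with a path of order $n$ contains either $K_{t,t}$ as a subgraph or an induced path of order at least $h_t(n)$.
\end{theorem}

The bound given by the original proof was improved by Duron, Esperet, and Raymond~\cite{DER24a}, and then by Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST24}, who showed that one can take $h_t(n)=\Omega_t(\log\log n/\log\log\log n)$. Slightly more is known for \emph{$k$-degenerate} graphs, that is, graphs whose non-empty subgraphs all have minimum degree at most $k$.

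\begin{theorem}[\cite{NOdM12}]\label{thm:nodm}
In a $k$-degenerate graph with a path of order $n$, some induced path has order at least $\log\log n/\log(k+1)$.
\end{theorem}

Ne\v{s}et\v{r}il and Ossona de Mendez asked for the best possible bound in this statement \cite[Problem~6.1]{NOdM12}, and Esperet, Lemoine, and Maffray conjectured that it is polylogarithmic in $n$~\cite{ELM17}. Defrain and Raymond~\cite{DR24} refuted the conjecture with 2-degenerate graphs whose induced paths have order $O((\log\log n)^2)$; a variant of their construction appears in~\cite{DER24b}. Cou\"etoux, Defrain, and Raymond then came within a factor $\log\log\log n$ of Theorem~\ref{thm:nodm}.

\begin{theorem}[\cite{CDR25}]\label{thm:main}
For some constant $c$ and every integer $n\geq 16$, there exists a 2-degenerate graph that contains a path of order $n$ and whose induced paths all have order at most $c\cdot\log\log n\cdot\log\log\log n$.
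\end{theorem}

The theorem is stated in~\cite{CDR25} for infinitely many $n$; the form above costs nothing more. To our knowledge, the long argument of~\cite{CDR25} is its only proof so far. The purpose of this paper is to give a short one, which uses no outside result. A minor change makes our graphs $K_{2,2}$-subgraph free (Remark~\ref{rem:c4}), so the resulting upper bound on $h_t$, stated in~\cite{CDR25} for $t\geq3$, holds for $t=2$ as well.

\paragraph{Our techniques.}
The general shape of the graph comes from earlier work. As in~\cite{DR24}, we take a binary tree of depth about $2^\ell$ that is divided into nested regions, turn its nodes into triangles and its edges into pairs of paths, and attach these paths to the triangles of ancestors by edges called ribs. From~\cite{CDR25} we take the language of ranks and zones, the idea of prescribing the ribs by a word of ranks, and the gadget in which a letter is represented by three vertices matched to a triangle. We also follow~\cite{CDR25} in reading an induced path from a node of largest rank and cutting it where it locks itself into a zone.

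The new ingredient is the word. In~\cite{CDR25} it is a recursive traversal of an unbalanced auxiliary tree. Ours is a zigzag on $\{0,\dots,\ell\}$ with three properties.
\begin{enumerate}
\item \emph{Consecutive letters differ by one.} One cannot get from one side of a letter $k$ to the other without meeting $k$. As a result, a node visited by an induced path is the only door to its zone. This observation replaces the reachability relations, the burned indices and the main case analysis of~\cite{CDR25}.
\item \emph{The word climbs back regularly.} After first reaching $j<k$, it returns to $k$ or ends before it has gone $2(k-j)$ further down. So between a lock of rank $k$ and the next one, of rank $j$, an induced path only meets $O(k-j)$ distinct letters.
\item \emph{Each letter occurs $O(\log\ell)$ times.} The part of the path between these two locks then has order $O((k-j)\log\ell)$, and the sum telescopes to $O(\ell\log\ell)$.
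\end{enumerate}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. The graph is built in Section~\ref{sec:construction}, where we also check that it is traceable and 2-degenerate. Section~\ref{sec:paths} bounds its induced paths in terms of the number of occurrences of a letter, and Section~\ref{sec:size} bounds this number. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base 2, and the \emph{order} of a path is its number of vertices. For an integer $m\geq1$, we write $\nu(m)$ for the largest $i$ such that $2^i$ divides $m$.

\paragraph{Words.}
An \emph{entry} of a word $W$ is an occurrence of a letter in it, and $|W|$ is the number of entries. A \emph{factor} is a word formed by consecutive entries. Its first and last entries are its \emph{ends}, and the others are \emph{inner}. Concatenation is written by juxtaposition.

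\paragraph{Trees.}
The vertices of a rooted tree are called \emph{nodes}. The \emph{depth} of a node is its distance to the root, so the root has depth $0$. If $x$ is an ancestor of $v$, the nodes \emph{between} $x$ and $v$ are those of the path from $x$ to $v$, with $x$ and $v$ excluded.

\section{The construction}\label{sec:construction}

We fix an integer $\ell\geq2$ and build a graph $G_\ell$ from a tree and a word.

\subsection{The skeleton-tree}

Let $\st$ be the complete binary tree whose leaves have depth $2^\ell-1$. It has $2^{2^\ell}-1$ nodes. The \emph{rank} of a node is the largest $i\leq\ell$ such that $2^i$ divides its depth; only the root has rank $\ell$. For a non-root node $v$ and $0\leq i\leq\ell$, let
\[
a_i(v)=\text{the closest proper ancestor of $v$ whose rank is at least $i$.}
\]
Thus $a_0(v)$ is the parent of $v$. The \emph{zone} of a node $x$ of rank $k$ is
\[
\zone(x)=\{y:\rank(y)<k\text{ and }a_k(y)=x\}.
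\]
It consists of the proper descendants of $x$ that are reached from $x$ through nodes of smaller rank only.

\begin{observation}\label{obs:anc}
Let $x=a_i(v)$. The nodes between $x$ and $v$ have rank less than $i$ and belong to $\zone(x)$. Moreover, $x=a_{\rank(x)}(v)$ and $\rank(x)\neq\rank(v)$.
\end{observation}

\begin{proof}
Only the last assertion is not immediate from the definitions. If $x$ and $v$ had the same rank $k$, their depths would be distinct odd multiples of $2^k$, with $k<\ell$. Some node between them would then have rank greater than $k\geq i$, a contradiction.
\end{proof}

\subsection{Index-barriers}

\begin{definition}
For $1\leq m<\ell$, the \emph{peak} $E_m$ is the word
\[
E_m=m,\ m+1,\ \dots,\ h-1,\ h,\ h-1,\ \dots,\ m+1,\ m,
\quad\text{where } h=\min\{\ell,\ m+2^{\nu(m)+1}\},
\]
and $E_0$ is the single letter $0$. For $0\leq j<\ell$, the \emph{index-barrier} $B(j)$ is $E_jE_{j-1}\cdots E_0$.
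\end{definition}

All index-barriers are suffixes of $B:=B(\ell-1)$, in which consecutive letters differ by exactly one; see Figure~\ref{fig:word}. We denote by $\lambda$ the largest number of occurrences of a letter in $B$. Note that $|E_m|\geq3$ for $m\geq1$, that $\lambda\geq2$, and that $|B|\leq\lambda\ell+1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.26cm,y=0.36cm]
\foreach \i in {0,...,8}{
  \draw[black!15] (0,\i)--(41,\i);
  \node[left] at (-0.5,\i) {\scriptsize $\i$};
}
\draw[thick] (0,7)--(1,8)--(3,6)--(5,8)--(8,5)--(10,7)--(13,4)--(17,8)
 --(22,3)--(24,5)--(27,2)--(31,6)--(36,1)--(38,3)--(41,0);
\foreach \p/\m in {0/7,3/6,8/5,13/4,22/3,27/2,36/1,41/0}{
  \fill (\p,\m) circle (2pt);
}
\end{tikzpicture}
\caption{The word $B=E_7E_6\cdots E_0$ for $\ell=8$. Dots mark the first letter of each $E_m$.}
\label{fig:word}
\end{figure}

\begin{lemma}\label{lem:return}
For all $0\leq j<k\leq\ell$ there is an integer $m$ with $0\leq m\leq j$ and $k-m\leq3(k-j)$ such that $m=0$ or $k$ occurs in $E_m$.
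\end{lemma}

\begin{proof}
Let $q$ be the power of two with $k-j\leq q<2(k-j)$, and let $m$ be the largest multiple of $q$ that is at most $j$. Then $k-m<(k-j)+q$, which is at most $3(k-j)$ and at most $2q$. If $m\neq0$, then $q\leq2^{\nu(m)}$, so $m<k\leq\min\{\ell,m+2^{\nu(m)+1}\}$.
\end{proof}

\subsection{Node-barriers and the blow-up}

Let $v$ be a non-root node and write $B(\rank(v))=b_1b_2\cdots b_s$. The \emph{node-barrier} of $v$ is the following word, whose letters are nodes:
\[
W(v)=v,\ a_{b_1}(v),\ a_{b_2}(v),\ \dots,\ a_{b_s}(v).
\]
We give its entries the \emph{labels} $\rank(v),b_1,b_2,\dots,b_s$, in this order. The first two labels are equal, and consecutive labels differ by at most one. The node $v$ occurs only as the first entry, and the last entry is the parent of $v$.

The graph $G_\ell$ is defined as follows.
\begin{itemize}
\item For each node $x$, create a triangle $K^x$ with vertices $x^1,x^2,x^3$.
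\item For each non-root node $v$, create two paths of order $3|W(v)|$, the \emph{barriers} of $v$. Cut each of them into triples of consecutive vertices, called \emph{gates}, that correspond in order to the entries of $W(v)$.
\item Join every gate, by a perfect matching, to the triangle $K^x$ where $x$ is the corresponding entry. The edges of these matchings are the \emph{ribs}.
\end{itemize}
The matchings are arbitrary except at the ends of the barriers. Let $u$ be the parent of $v$. We require that the first and second barriers of $v$ start at neighbors of $v^1$ and $v^3$, respectively. They must end at neighbors of $u^1$ and $u^2$, respectively, if $v$ is a left child, and of $u^2$ and $u^3$ otherwise.

\subsection{Traceability and degeneracy}

The Hamiltonian path is a tour around the tree, as in~\cite{DR24,CDR25}.

\begin{lemma}\label{lem:ham}
The graph $G_\ell$ has a Hamiltonian path.
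\end{lemma}

\begin{proof}
For each node $u$ we define a path $H_u$ from $u^1$ to $u^3$ that covers exactly $K^u$ and the triangles and barriers of the proper descendants of $u$. If $u$ is a leaf, let $H_u=u^1u^2u^3$. Otherwise let $v$ and $w$ be its left and right children. Then $H_u$ consists of $u^1$, the first barrier of $v$ reversed, $H_v$, the second barrier of $v$, $u^2$, the first barrier of $w$ reversed, $H_w$, the second barrier of $w$, and $u^3$. When $u$ is the root, $H_u$ is Hamiltonian.
\end{proof}

\begin{lemma}\label{lem:deg}
The graph $G_\ell$ is 2-degenerate.
\end{lemma}

\begin{proof}
Each barrier vertex is incident to exactly one rib. So if a subgraph meets a barrier, its first vertex along that barrier has degree at most 2 in the subgraph. Any other subgraph is contained in a disjoint union of triangles.
\end{proof}

\section{Properties of induced paths}\label{sec:paths}

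We first translate induced paths into the language of words. The rest of the section makes no reference to $G_\ell$.

\begin{definition}
A \emph{route} is a sequence $x_1,\dots,x_p$ of distinct nodes together with, for each $i<p$, a \emph{link} between $x_i$ and $x_{i+1}$. This is a factor of some node-barrier whose ends are $x_i$ and $x_{i+1}$, in either order, and none of whose inner entries is among $x_1,\dots,x_p$. A link \emph{reads} the word formed by the labels of its inner entries. The \emph{size} of a route is the total number of entries of its links.
\end{definition}

Every link reads a (possibly empty) factor of $B$. Reversing a route, or keeping only some consecutive nodes and the links between them, again gives a route.

\begin{lemma}\label{lem:route}
If all routes have size at most $s$, then all induced paths of $G_\ell$ have order at most $4s+6\lambda\ell+14$.
\end{lemma}

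\begin{proof}
Let $P$ be an induced path. A barrier has order at most $3(|B|+1)\leq3\lambda\ell+6$, so we may assume that $P$ meets a triangle. It meets each triangle in at most two vertices, and these are consecutive on $P$. Let $K^{x_1},\dots,K^{x_p}$ be the triangles that it meets, in order.

For $i<p$, the part $Q_i$ of $P$ that lies strictly between $K^{x_i}$ and $K^{x_{i+1}}$ is a non-empty subpath of a barrier of some node $v$. The gates met by $Q_i$ correspond to a factor of $W(v)$ with ends $x_i$ and $x_{i+1}$. Suppose that some $x_j$ is an inner entry of this factor. The corresponding gate consists of internal vertices of $Q_i$, and one of them is adjacent to a vertex of $P$ in $K^{x_j}$. It thus has three neighbors in $P$, which is impossible. Hence these factors are the links of a route $x_1,\dots,x_p$.

The paths $Q_i$ have at most $3s$ vertices in total. As each link has at least two entries, $P$ has at most $2p\leq s+2$ vertices in triangles. The remaining vertices of $P$ form at most two subpaths of barriers, and the bound follows.
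\end{proof}

The next lemma says that a route can enter or leave the zone of one of its nodes only through that node.

\begin{lemma}\label{lem:zone}
Let $x$ be a node of a route and let $k=\rank(x)$. If a link of the route has an end $y\in\zone(x)$, then it reads only letters smaller than $k$, and its other end belongs to $\zone(x)\cup\{x\}$.
\end{lemma}

\begin{proof}
Let the link be a factor of $W(v)$. We claim that $a_k(v)=x$ and that the end $y$ has a label $b<k$. If $y=v$, this is the definition of a zone. Otherwise $y=a_b(v)$, so $b\leq\rank(y)<k$. The nodes between $y$ and $v$ have rank less than $b$, and therefore $a_k(v)=a_k(y)=x$.

An inner entry with label $k$ would be equal to $x$, so there is none. Since consecutive labels differ by at most one, all inner labels are smaller than $k$, and the other end $z$ has a label $b'\leq k$. If $z\neq v$, then $z=a_{b'}(v)$ is equal to $x$ or lies between $x$ and $v$, hence in $\zone(x)$. If $z=v$, then $\rank(v)$ is also the label of the second entry of the link, which is inner or is $y$. So $\rank(v)<k$ and $v\in\zone(x)$.
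\end{proof}

Call a link \emph{lateral} if neither of its ends belongs to the zone of the other. Such links are completely determined by their ends.

\begin{lemma}\label{lem:lateral}
The ends of a lateral link have distinct ranks. If they are $y$ and $z$, with ranks $i>j$, then $z=a_j(y)$ and the link is the prefix of $W(y)$ that reads $E_iE_{i-1}\cdots E_{j+1}$.
\end{lemma}

\begin{proof}
Let the link be a factor of $W(v)$. By Observation~\ref{obs:anc}, among two distinct nodes of the form $a_b(v)$, the deeper one is in the zone of the other. So one end is $v$, and the other is a node $z=a_j(v)$, where $j=\rank(z)$. As $v\notin\zone(z)$ we have $\rank(v)\geq j$, and Observation~\ref{obs:anc} excludes equality.

The entries of $W(v)$ with a label greater than $j$ have rank greater than $j$, so they differ from $z$. The first entry with a label at most $j$ comes from the first letter of $E_j$, and is equal to $z$. The link stops there, because $z$ is not one of its inner entries.
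\end{proof}

\begin{corollary}\label{cor:lateral}
If all the links of a route are lateral, and together they read at most $d$ distinct letters, then the route has size at most $4\lambda d$.
\end{corollary}

\begin{proof}
Suppose that the two neighbors of a node $y$ on the route have ranks $j$ and $j'$ with $\rank(y)>j\geq j'$. By Lemma~\ref{lem:lateral} these neighbors are $a_j(y)$ and $a_{j'}(y)$, so $j>j'$. The link between $y$ and $a_{j'}(y)$ is then a prefix of $W(y)$ that reads $E_j$. It has $a_j(y)$ as an inner entry, a contradiction.

Hence the ranks along the route first strictly decrease and then strictly increase, where either part may be trivial. By Lemma~\ref{lem:lateral}, each peak is read at most once in each part, so the links have at most $2\lambda d$ inner entries in total. Each link reads a peak, and thus has more inner entries than ends.
\end{proof}

We can now bound the size of an arbitrary route.

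\begin{lemma}\label{lem:total}
Every route has size at most $44\lambda\ell$.
\end{lemma}

\begin{proof}
Cut the route at a node of largest rank and reverse the first part. It then suffices to prove the bound $22\lambda\ell$ for a route $x_1,\dots,x_p$ in which $x_1$ has largest rank.

Call $x_i$ a \emph{lock} if $i<p$ and $x_{i+1}\in\zone(x_i)$. By Lemma~\ref{lem:zone}, a link with exactly one end in $\zone(x_i)$ has $x_i$ as its other end. Since $x_1\notin\zone(x_i)$ and the nodes of the route are distinct, we obtain two facts:
\begin{itemize}
\item no node before $x_i$ is in $\zone(x_i)$;
\item if $x_i$ is a lock, then all the nodes after $x_i$ are in $\zone(x_i)$.
\end{itemize}
By the first fact, the link between $x_i$ and $x_{i+1}$ is lateral unless $x_i$ is a lock.

Cut the route into pieces at its locks. The piece that ends at the first lock (the whole route, if there is no lock) has only lateral links. These read letters from $\{1,\dots,\ell\}$, so this piece has size at most $4\lambda\ell$ by Corollary~\ref{cor:lateral}.

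Every other piece has the form $x,y_1,\dots,y_q$, where $x$ is a lock and $y_q$ is the next lock or $x_p$. All its links but the first are lateral, and $y_1,\dots,y_q\in\zone(x)$. Let $k=\rank(x)$ and $j=\rank(y_q)<k$, and let $m$ be given by Lemma~\ref{lem:return}. We claim that
\begin{equation}\label{eq:window}
\text{the links of this piece read only letters from }\{m,\dots,k-1\}.
\end{equation}
They read only letters smaller than $k$ by Lemma~\ref{lem:zone}. So we may assume that $m\geq1$, in which case $E_m$ contains $k$ and none of them reads the whole of $E_m$.

By Lemma~\ref{lem:lateral}, no lateral link of the piece joins a rank at least $m$ to a rank less than $m$. As $\rank(y_q)\geq m$, all of $y_1,\dots,y_q$ have rank at least $m$, and the lateral links read only letters greater than $m$.

It remains to consider the link between $x$ and $y_1$. Let it be a factor of $W(v)$, and let $r=\rank(y_1)\geq m$.
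\begin{itemize}
\item If $y_1=v$, the link reads a prefix of $B(r)$ that stops before the end of $E_m$. All the letters of such a prefix are at least $m$.
\item Otherwise $y_1=a_r(v)$, so no inner entry has label $r$. Moreover $y_1$ lies between $x$ and $v$, so the end $x$ has a label greater than $r$ by Observation~\ref{obs:anc}. Since consecutive labels differ by at most one, all inner labels are greater than $r$.
\end{itemize}
This proves~\eqref{eq:window}.

Consequently, the first link of the piece has at most $\lambda(k-m)+2\leq2\lambda(k-m)$ entries, and by Corollary~\ref{cor:lateral} the other links have at most $4\lambda(k-m)$. The piece thus has size at most
\[
6\lambda(k-m)\leq18\lambda\big(\rank(x)-\rank(y_q)\big).
\]
Summed over the pieces that start at a lock, these bounds telescope to at most $18\lambda\ell$. With the first piece, we get $22\lambda\ell$.
\end{proof}

\section{Size of the barriers}\label{sec:size}

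\begin{lemma}\label{lem:lambda}
We have $\lambda\leq4\lceil\log\ell\rceil$.
\end{lemma}

\begin{proof}
The letter $0$ occurs once in $B$. If a letter $b\geq1$ occurs in $E_m$ and $i=\nu(m)$, then $m$ is an odd multiple of $2^i$ in the interval $[b-2^{i+1},b]$. There are at most $\lceil\log\ell\rceil$ choices for $i$, since $2^i<\ell$, and at most two choices of $m$ for each of them. Finally, a letter occurs at most twice in a peak.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Let us recall the statement.

\begin{restated}
For some constant $c$ and every integer $n\geq 16$, there exists a 2-degenerate graph that contains a path of order $n$ and whose induced paths all have order at most $c\cdot\log\log n\cdot\log\log\log n$.
\end{restated}

\begin{proof}
Let $\ell=\lceil\log\log n\rceil\geq2$. The graph $G_\ell$ has at least $3(2^{2^\ell}-1)\geq n$ vertices, so it contains a path of order $n$ by Lemma~\ref{lem:ham}. It is 2-degenerate by Lemma~\ref{lem:deg}. By Lemmas~\ref{lem:route}, \ref{lem:total} and~\ref{lem:lambda}, its induced paths have order at most
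\[
182\lambda\ell+14\leq200\lambda\ell\leq1600\,\ell\log\ell.
\]
As $\ell\leq2\log\log n$ and $\log\ell\leq2\log\log\log n$, we can take $c=6400$.
\end{proof}

\begin{remark}\label{rem:c4}
Subdivide twice every edge of every barrier of $G_\ell$. The proofs of Lemmas~\ref{lem:ham} and~\ref{lem:deg} still apply, and so does that of Lemma~\ref{lem:route}, with a bound three times larger. A cycle other than a triangle $K^x$ now contains a triangle vertex and at least four vertices of some barrier, so there is no cycle of order 4. Hence the graphs of Theorem~\ref{thm:main} can be chosen $K_{2,2}$-subgraph free.
\end{remark}

\begin{remark}
Barriers are induced paths, and $|B|=\Theta(\ell\log\ell)$, so our analysis of $G_\ell$ is tight up to a constant. We do not know whether another construction can avoid the factor $\log\log\log n$.
\end{remark}

\end{document}
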